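\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\midbin}{\binom{n}{\lfloor n/2\rfloor}}
\DeclareMathOperator{\La}{La}

\title{A short proof of the $2.25$ bound for diamond-free families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of sets is diamond-free if it has no four distinct members with
$A\subset B,C\subset D$. Kramer, Martin and Young used flag algebras to show that
such a family in the $n$-dimensional Boolean lattice has at most
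$(2.25+o(1))\midbin$ members, and that its Lubell function is at most $2.25+o(1)$
if it contains the empty set.

We prove both statements from a one-page induction whose only analytic ingredient
is the inequality $xy\le (x+y)^2/4$. In a separate section, we show that a weighted
form of the same induction lowers the constant in the size bound to
$1+2/\sqrt3\approx2.1547$.

\medskip\noindent
\emph{Keywords:} forbidden subposets, diamond-free, Lubell function.\\
\emph{AMS Subject Classification:} 06A07, 05D05.
\end{abstract}

\section{Introduction and Background}

Sperner's theorem~\cite{Sp} says that an antichain of subsets of
$[n]=\{1,\dots,n\}$ has at most $\midbin$ members. Lubell~\cite{Lu} proved it by
observing that a random \emph{full chain}
$\emptyset\subset\{x_1\}\subset\{x_1,x_2\}\subset\dots\subset[n]$ meets an
antichain at most once.

Write $\B_n$ for the subsets of $[n]$ ordered by inclusion. A family in $\B_n$ is
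\emph{$\mathcal P$-free} if there is no order-preserving injection of the poset
$\mathcal P$ into it, and $\La(n,\mathcal P)$ is the largest size of such a family.
Erd\H{o}s~\cite{Er} determined this function for chains, Katona and
Tarj\'an~\cite{KT} began its general study, and Bukh~\cite{Bu} found its
asymptotics for tree posets.

The asymptotics are not known for the \emph{diamond} $\B_2$, a copy of which
consists of distinct sets $A\subset B,C\subset D$. We allow $B$ and $C$ to be
comparable, so a chain of four sets is a diamond. The asymptotic upper bound on
$\La(n,\B_2)/\midbin$ was brought to $2.284$ by Axenovich, Manske and
Martin~\cite{AMM}, to $25/11$ by Griggs, Li and Lu~\cite{GLL}, to $2.25$ by Kramer,
Martin and Young~\cite{KMY}, and to $(3+\sqrt2)/2\approx2.2071$ by Gr\'osz, Methuku
and Tompkins~\cite{GMT}. For families on three layers, Manske and Shen~\cite{MS}
obtained $1+2/\sqrt3$, and Balogh, Hu, Lidick\'y and Liu~\cite{BHLL} obtained
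$2.15121$. The answer was long expected to be $2$, but Tompkins~\cite{To} recently
gave a construction with constant about $2.1479$.

Our main purpose is a short proof of the following theorem. The Lubell function
$\Lambda$ is defined in Section~\ref{sec:main}.

\begin{thm}[Kramer, Martin and Young~\cite{KMY}]\label{thm:main}
Every diamond-free family $\F$ in $\B_n$ satisfies
\[ |\F|\le\bigl(2.25+O(1/n)\bigr)\midbin . \]
Moreover, if $\emptyset\in\F$, then $\Lambda(n,\F)\le2.25+O(1/n)$.
\end{thm}

We know of two earlier proofs. The original reduces the problem to a graph
invariant and bounds that invariant by a flag algebra computation over the eleven
graphs on four vertices. The second, in~\cite{GMT}, is the closest to ours. We take
from it the plan of inducting on the first element of the chain while a
distinguished set of elements grows. The quadratic in our Lemma~\ref{lem:key} also
occurs in one range of its bounding function. That induction carries a family, a
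forbidden set, a separate forbidden antichain and three chain statistics. It
requires a symmetrization step and a calculus lemma for functions of up to four
variables.

What is new here is the induction hypothesis, Definition~\ref{def:adm}. It absorbs
the antichain into the family and leaves a single parameter, after which none of
that machinery is needed.

The same hypothesis shows that the bound of Manske and Shen holds with no
restriction on the layers. To our knowledge, this is the first improvement on the
general bound of~\cite{GMT}.

\begin{thm}\label{thm:better}
Every diamond-free family $\F$ in $\B_n$ satisfies
$|\F|\le\bigl(1+\frac{2}{\sqrt3}+O(1/n)\bigr)\midbin$.
\end{thm}

Theorem~\ref{thm:better} is proved in Section~\ref{sec:better}, which plays no part
in the proof of Theorem~\ref{thm:main}. Both proofs are self-contained.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

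The size bound needs only Lemma~\ref{lem:key}, proved in Section~\ref{sec:key}. The
bound on the Lubell function also uses Lemma~\ref{lem:cut}, proved in
Section~\ref{sec:cut}. Throughout, $y_+=\max\{y,0\}$ and $y_+^2=(y_+)^2$.

\begin{defn}
The \textbf{Lubell function} of a family $\F$ on an $n$-element ground set is
$\Lambda(n,\F)=\sum_{F\in\F}\binom{n}{|F|}^{-1}$. The \textbf{link} of an element
$x$ is the family $\F_x=\{F\setminus\{x\}:x\in F\in\F\}$ on the other $n-1$
elements.
\end{defn}

Clearly $|\F|\le\Lambda(n,\F)\midbin$. Also, $\Lambda(n,\F)$ is the expected number
of members of $\F$ on a uniformly random full chain. Conditioning on the first
element of the chain, as in~\cite{GLL}, gives
\begin{equation}\label{eq:link}
\Lambda(n,\F)=\frac1n\sum_{x\in[n]}\Lambda(n-1,\F_x)
\qquad\text{if }\emptyset\notin\F.
\end{equation}

\begin{defn}\label{def:adm}
Let $W\subseteq[n]$. A family $\G$ of nonempty subsets of $[n]$ is
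\textbf{$W$-admissible} if
\[ |D\cap W|+|\{B\in\G:B\subsetneq D\}|\le1\qquad\text{for every }D\in\G. \]
\end{defn}

If $\F$ is diamond-free and contains $\emptyset$, then $\F\setminus\{\emptyset\}$
is $\emptyset$-admissible. The role of $W$ is to remember the singletons that
disappear when we pass to a link.

\begin{lem}\label{lem:key}
Let $n\ge N\ge1$ be integers. If $\G$ is a $W$-admissible family in $\B_n$ whose
members have size at most $n-N$, then
\[ \Lambda(n,\G)\le1+\Bigl(\frac12-\frac{|W|}{n}\Bigr)_+^2+\frac1N . \]
\end{lem}

\begin{lem}\label{lem:cut}
Let $n\ge m\ge1$ be integers. For every $\emptyset$-admissible family $\G$ in
$\B_n$ there is an $\emptyset$-admissible family $\G'$, with members of size at
most $m$, such that $\Lambda(n,\G)\le\Lambda(n,\G')+1/m$.
\end{lem}

To deduce the theorem, we first show that $\Lambda(n,\F)\le9/4+1/N$ whenever $\F$
is diamond-free and its members have size at most $n-N$. This is trivial if $\F$ is
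empty. If $\emptyset\in\F$, apply Lemma~\ref{lem:key} to
$\F\setminus\{\emptyset\}$ with $W=\emptyset$. Otherwise use~\eqref{eq:link} and
induction on $n$, since each link is diamond-free with members of size at most
$n-1-N$.

Now let $\F$ be any diamond-free family and take $N=\lceil n/4\rceil$. As
in~\cite{AMM}, sets far from the middle can be discarded: the number of sets of
size greater than $n-N$ is
\begin{equation}\label{eq:tail}
\sum_{j<n/4}\binom nj\le3^{n/4}\sum_{j=0}^n\binom nj3^{-j}
=\bigl(4\cdot3^{-3/4}\bigr)^n<1.76^n .
\end{equation}
Hence $|\F|\le(9/4+4/n)\midbin+1.76^n$. Since $\midbin\ge2^n/(n+1)$, this proves
the size bound.

If $\emptyset\in\F$ and $n\ge2$, apply Lemma~\ref{lem:cut} to
$\F\setminus\{\emptyset\}$ with $m=\lfloor n/2\rfloor$, and then
Lemma~\ref{lem:key} with $N=n-m$. This gives
$\Lambda(n,\F)\le9/4+1/\lfloor n/2\rfloor+1/\lceil n/2\rceil$.\hfill$\Box$

\medskip
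The constant in the bound on $\Lambda$ is sharp, by an example from~\cite{GLL}. Fix
a set $X$ of size $\lfloor n/2\rfloor$ and take $\emptyset$, the singletons in $X$,
and the pairs not contained in $X$. This diamond-free family has Lubell function
$2+\lfloor n^2/4\rfloor/(n(n-1))$.

\section{Proof of Lemma~\ref{lem:key}}\label{sec:key}

Fix $N$ and induct on $n$. Let $\HH$ consist of the members of $\G$ of size at
least $2$. If $\HH$ is empty, as it must be when $n\le N+1$, then
$\Lambda(n,\G)\le1$. So assume $n\ge N+2$, and put
\[
P=\{x\in W:\{x\}\in\G\},\quad
Q=\{x\in W:\{x\}\notin\G\},\quad
R=\{x\notin W:\{x\}\in\G\},
\]
and $C=P\cup Q\cup R$. Let $p,q,r,c$ be the sizes of these four sets divided by
$n$, and let $a=|W|/n$. Thus $p+q=a$ and $r=c-a$. For $D\in\HH$, admissibility says
exactly that
\begin{equation}\label{eq:adm}
2|D\cap P|+|D\cap(Q\cup R)|+|\{B\in\HH:B\subsetneq D\}|\le1 .
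\end{equation}
From this we read off a bound for each link of $\HH$.

\begin{enumerate}[(i)]
\item If $x\in P$, then $\HH_x$ is empty.

\item If $x\in Q\cup R$, then $\HH_x$ is an antichain of nonempty sets disjoint
from $C$. A full chain on $[n]\setminus\{x\}$ meets it at most once, and only if
its first element is outside $C$. So
\[ \Lambda(n-1,\HH_x)\le\frac{n-|C|}{n-1}\le1-c+\frac1n . \]

\item If $x\notin C$, then $\HH_x$ is $C$-admissible and its members are disjoint
from $P$. Therefore $\HH_x^+=\HH_x\cup\{\{y\}:y\in P\}$ is also $C$-admissible, and
its members have size at most $n-1-N$. The added singletons contribute
$|P|/(n-1)\ge p$ to its Lubell function, and $|C|/(n-1)\ge c$. So the induction
hypothesis for $\HH_x^+$ gives
\[ \Lambda(n-1,\HH_x)\le1-p+\bigl(\tfrac12-c\bigr)_+^2+\frac1N . \]
\end{enumerate}

The singletons of $\G$ contribute $p+r$. Applying~\eqref{eq:link} to $\HH$, we
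obtain
\begin{align*}
\Lambda(n,\G)-1-\frac1N
&\le p+r+(q+r)(1-c)+(1-c)(1-p)-1+\bigl(\tfrac12-c\bigr)_+^2\\
&=r(1-c)-p(1-c)-qc+\bigl(\tfrac12-c\bigr)_+^2\\
&\le(c-a)(1-c)-a\min\{c,1-c\}+\bigl(\tfrac12-c\bigr)_+^2 .
\end{align*}
It remains to see that the last expression is at most $(\frac12-a)_+^2$.

\medskip\noindent\textbf{Case 1.} $c\le1/2$.
The expression equals $\frac14-a\le(\frac12-a)^2$, and here $a\le c\le\frac12$.

\medskip\noindent\textbf{Case 2.} $c>1/2$.
The expression equals $(c-2a)(1-c)$. If $a\ge\frac12$, this is at most $0$.
Otherwise it is at most $(\frac12-a)^2$, because the two factors have sum
$1-2a$.\hfill$\Box$

\section{Proof of Lemma~\ref{lem:cut}}\label{sec:cut}

Call a member of $\G$ \emph{small} if its size is less than $m$, and \emph{large}
otherwise. Let $\G'$ consist of the small members and all $m$-sets that contain at
most one small member. This family is $\emptyset$-admissible.

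If a full chain contains a large member $D$, then its $m$-set lies in $\G'$,
because $D$ contains at most one small member. So the chain meets $\G'$ at least as
often as it meets $\G$, unless it contains two large members $B\subsetneq D$. In
that event the count drops by one.

The members $D$ of $\G$ that properly contain another member form an antichain, and
each determines its $B$. Given that the chain passes through such a large $D$, it
passes through $B$ with probability $\binom{|D|}{|B|}^{-1}\le1/|D|\le1/m$. Hence
the exceptional event has probability at most $1/m$. This proves the lemma and
completes the proof of Theorem~\ref{thm:main}.\hfill$\Box$

\section{Proof of Theorem~\ref{thm:better}}\label{sec:better}

We combine the induction of Section~\ref{sec:key} with two earlier ideas. One is to
use an estimate above the minimal members together with its mirror
image~\cite{AMM,GMT,MS}. The other, from~\cite{MS}, is to weight each middle member
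according to how much of the family lies above it.

Set $\mu=2/\sqrt3$, $\lambda=\mu-1$, $\kappa=2+\lambda$ and $t=(\sqrt3-1)/2$. These
constants satisfy
\[
\mu t^2=\lambda,\qquad \mu(1-2t)=2\lambda,\qquad
\kappa t^2=\mu/4,\qquad (1-\lambda)^2=4\lambda\mu .
\]
Define
\[
h(s)=1-2\lambda+\mu(2t-s)_+^2,\qquad
g(c)=(1-c)\,h\Bigl(\frac c{1-c}\Bigr)-\lambda c,\qquad
\varphi(a)=\mu(t^2-a)_+,
\]
with $g(1)=-\lambda$. Since $h$ is positive and nonincreasing, $g$ is decreasing on
$[0,1]$. It is continuously differentiable, being affine on $[\frac12,1]$. Fix a
Lipschitz constant $K\ge\kappa$ for $g$.

\begin{cl}\label{cl:num}
For $u,v\in[0,1)$ and $0\le a\le c\le1$,
\begin{gather}
(1-u)g(v)+(1-v)g(u)+\lambda(u+v)\ge2(1-u-v),\label{eq:pair}\\
(c-a)g(c)-\kappa a\min\{c,1-c\}+(1-c)\varphi(c)\le\varphi(a).\label{eq:step}
\end{gather}
\end{cl}

\begin{proof}
For $s,s'\in[0,2t]$ we have $h(s)+h(s')+2\mu ss'=2+\mu(s+s'-2t)^2$. As $h$ is
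constant beyond $2t$, the left side is at least $2$ for all $s,s'\ge0$. Take
$s=u/(1-u)$ and $s'=v/(1-v)$, and multiply by $(1-u)(1-v)$ to get~\eqref{eq:pair}.

For~\eqref{eq:step} we use three bounds:
\[
g(c)\le\lambda+\mu(1-c),\qquad cg(c)\le\lambda,\qquad
cg(c)\le\tfrac\mu4(1-c)\ \text{ if }c\ge\tfrac12 .
\]
By continuity it suffices to prove them for $0<c<1$. Put $s=c/(1-c)$. The first
follows from $h(s)\le h(0)=\lambda+\mu$. The second is equivalent to
$h(s)\le\lambda(2+2s+1/s)$. For $s\le2t$, the right side minus the left equals
$\mu(s-t)^2(1/s-1)$, which is nonnegative as $2t<1$. For $s>2t$, we have
$h(s)=1-2\lambda<0.7<(2+2\sqrt2)\lambda\le\lambda(2+2s+1/s)$. For the third, we
have $s\ge1>2t$ and $s\ge4c-1$, so
\[
\frac{cg(c)}{1-c}=c(1-2\lambda-\lambda s)\le c(1-\lambda-4\lambda c)
\le\frac{(1-\lambda)^2}{16\lambda}=\frac\mu4 .
\]

The left side of~\eqref{eq:step} is affine in $a$, and the right side is affine on
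each side of $t^2$. So it is enough to check $a=c$, $a=0$, and $a=t^2$ when
$t^2<c$. The case $a=c$ is immediate. For $a=0$, use the first bound if $c\le t^2$
and the second otherwise. For $a=t^2<c$, we need
$(c-t^2)g(c)\le\frac\mu4\min\{c,1-c\}$, and we may assume $g(c)>0$. If
$c\ge\frac12$, the third bound gives this. If $c<\frac12$, the second gives
$(c-t^2)g(c)\le\mu t^2(c-t^2)/c\le\mu c/4$.
\end{proof}

For a member $B$ of a family, let $u(B)$ and $v(B)$ be the probabilities that a
random full chain through $B$ contains no member strictly below $B$ and no member
strictly above $B$, respectively. In an admissible family $\G$, the nonmaximal
members form an antichain. Give a full chain the \emph{score} $g(v(B))$ if it
contains a nonmaximal member $B$, the score $-\kappa$ if it misses $\G$, and the
score $0$ otherwise.

\begin{cl}\label{cl:score}
Under the hypotheses of Lemma~\ref{lem:key}, the expected score is at most
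$\varphi(|W|/n)+K/N$.
\end{cl}

\begin{proof}
We induct on $n$. If $\G$ has only singletons, no score is positive. Otherwise, add
to $W$ every $x$ for which $\{x\}$ is a maximal member. This preserves
admissibility and does not increase the claimed bound. Now use the notation and the
facts (i)--(iii) of Section~\ref{sec:key}, and condition on the first element $x$
of the chain.

If $x\in P$, the score is $0$.

If $x\in Q\cup R$, then by (ii) the members of $\HH$ containing $x$ are maximal,
and the chain misses $\HH$ with probability at least $c-1/n$. For $x\in Q$, the
expected score is therefore at most $-\kappa c+K/n$. For $x\in R$, the member
$\{x\}$ is nonmaximal and $v(\{x\})\ge c-1/n$, so the score is at most $g(c)+K/n$.

If $x\notin C$, the score is that of the rest of the chain with respect to $\HH_x$.
Passing to $\HH_x^+$ raises it from $-\kappa$ to $0$ when the next element is in
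$P$, and changes nothing otherwise. By induction, the expected score is at most
$\varphi(c)-\kappa p+K/N$.

Averaging over $x$ gives at most
$rg(c)-\kappa qc-\kappa p(1-c)+(1-c)\varphi(c)+K/N$. By~\eqref{eq:step}, this is at
most $\varphi(a)+K/N$.
\end{proof}

Let $\F$ be diamond-free and $N=\lceil n/4\rceil$. By~\eqref{eq:tail} and
complementation, we may assume that all members have size between $N$ and $n-N$. Let
$\LL$ consist of the members that are minimal but not maximal, $\U$ of those that
are maximal but not minimal, and $\M$ of those that are neither. There is no chain
of four members, so each class is an antichain. For the same reason, the members
below any $B\in\M$ lie in $\LL$ and those above it lie in $\U$.

Write $\langle f\rangle=\sum_{B\in\M}f(B)\binom n{|B|}^{-1}$. Let $\alpha$ be the
probability that a random full chain contains exactly one member of $\F$ and that
this member is in $\LL$. Define $\beta$ in the same way for $\U$. A chain through
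$B\in\M$ contains $3-u(B)-v(B)$ members on average, while a chain avoiding $\M$
contains at most two. Hence
\begin{equation}\label{eq:count}
\Lambda(n,\F)\le2+\langle1-u-v\rangle-\alpha-\beta .
\end{equation}

For $A\in\LL$, the family $\{D\setminus A:A\subsetneq D\in\F\}$ on $[n]\setminus A$
is $\emptyset$-admissible, with members of size at most $n-|A|-N$. Its nonmaximal
members correspond to the members of $\M$ above $A$, with the same values of $v$.
Apply Claim~\ref{cl:score} to it, multiply by the probability that the chain
contains $A$, and sum over $A$. Since $\varphi(0)=\lambda$, we get
\[
\langle(1-u)g(v)\rangle-\kappa\alpha\le\lambda\,\Lambda(n,\LL)+K/N
\le\lambda\bigl(1-\langle u\rangle-\beta\bigr)+K/N .
\]
The last step holds because $\langle u\rangle$ and $\beta$ are the probabilities of
disjoint events on which the chain misses $\LL$. The same argument for the family
of complements gives
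\[
\langle(1-v)g(u)\rangle-\kappa\beta
\le\lambda\bigl(1-\langle v\rangle-\alpha\bigr)+K/N .
\]
Adding these inequalities and using~\eqref{eq:pair} and $\kappa-\lambda=2$, we
obtain $\langle1-u-v\rangle-\alpha-\beta\le\lambda+K/N$. By~\eqref{eq:count},
$\Lambda(n,\F)\le1+2/\sqrt3+4K/n$, and Theorem~\ref{thm:better}
follows.\hfill$\Box$

\section{Concluding remarks}

Griggs, Li and Lu~\cite{GLL} conjectured that, for $n\ge4$, no diamond-free family
has a larger Lubell function than the example in Section~\ref{sec:main}.
Li~\cite{Li} deduced the asymptotic form of this conjecture from the second part of
Theorem~\ref{thm:main}. Our error term is about $4/n$, against the conjectured
value of about $1/(4n)$, so the argument here does not give the exact statement.

That example does not conflict with Section~\ref{sec:better}, where the members are
kept away from both ends of the lattice. Together with the construction
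in~\cite{To}, Theorem~\ref{thm:better} places $\La(n,\B_2)/\midbin$ between
$2.1479$ and $2.1548$ for all large $n$.

\begin{thebibliography}{99}
\bibitem{AMM} M.~Axenovich, J.~Manske and R.~Martin, $Q_2$-free families in the
Boolean lattice, \emph{Order} 29 (2012), 177--191.

\bibitem{BHLL} J.~Balogh, P.~Hu, B.~Lidick\'y and H.~Liu, Upper bounds on the size
of 4- and 6-cycle-free subgraphs of the hypercube, \emph{European J. Combin.} 35
(2014), 75--85.

\bibitem{Bu} B.~Bukh, Set families with a forbidden subposet,
\emph{Electron. J. Combin.} 16 (2009), R142.

\bibitem{Er} P.~Erd\H{o}s, On a lemma of Littlewood and Offord,
\emph{Bull. Amer. Math. Soc.} 51 (1945), 898--902.

\bibitem{GLL} J.~R.~Griggs, W.-T.~Li and L.~Lu, Diamond-free families,
\emph{J. Combin. Theory Ser. A} 119 (2012), 310--322.

\bibitem{GMT} D.~Gr\'osz, A.~Methuku and C.~Tompkins, An upper bound on the size of
diamond-free families of sets, \emph{J. Combin. Theory Ser. A} 156 (2018),
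164--194; arXiv:1601.06332.

\bibitem{KT} G.~O.~H.~Katona and T.~G.~Tarj\'an, Extremal problems with excluded
subgraphs in the $n$-cube, in \emph{Graph Theory}, Lecture Notes in Math. 1018,
Springer, 1983, 84--93.

\bibitem{KMY} L.~Kramer, R.~R.~Martin and M.~Young, On diamond-free subposets of
the Boolean lattice, \emph{J. Combin. Theory Ser. A} 120 (2013), 545--560;
arXiv:1205.1501.

\bibitem{Li} W.-T.~Li, The asymptotic bound of the Lubell function for diamond-free
families, arXiv:1206.0806.

\bibitem{Lu} D.~Lubell, A short proof of Sperner's lemma,
\emph{J. Combin. Theory} 1 (1966), 299.

\bibitem{MS} J.~Manske and J.~Shen, Three layer $Q_2$-free families in the Boolean
lattice, \emph{Order} 30 (2013), 585--592; arXiv:1108.4373.

\bibitem{Sp} E.~Sperner, Ein Satz \"uber Untermengen einer endlichen Menge,
\emph{Math. Z.} 27 (1928), 544--548.

\bibitem{To} C.~Tompkins, An improved lower bound for diamond-free families,
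arXiv:2607.09497.
\end{thebibliography}

\end{document}
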